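\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{Cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title[The spectral criterion against approximate transitivity]
{A short proof of the spectral criterion against approximate transitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the spectral criterion by which
El Abdalaoui and Lema\'nczyk showed that the Rudin--Shapiro system and other
zero entropy systems are not approximately transitive. The combinatorial
theorem of Dooley and Quas is not needed: we rescale and truncate the
approximation supplied by the definition, and apply the Cauchy--Schwarz
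inequality. We also observe that strongly Blum--Hanson measures on the circle
have bounded density, and that no ergodic nil-rotation of the Heisenberg
manifold is approximately transitive.

\medskip
\noindent{\em AMS Subject Classifications}: 37A15, 37A25, 37A30.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns {\em approximate transitivity} (AT), the property of group
actions which Connes and Woods \cite{CW} used to characterize ITPFI factors.
We begin with the notation and the definition.

Throughout, $T=(T_g)_{g\in G}$ is a measure-preserving action of a countably
infinite Abelian group $G$ on a probability space $(X,\mathcal B,\mu)$.
A {\em weight} is a finitely supported function $c:G\to\R$. We write
\[
\|c\|_1=\sum_g|c(g)|,\qquad c*f=\sum_g c(g)\,f\circ T_g\quad(f\in L^1(\mu)).
\]
Since $\mu$ is invariant,
\begin{equation}\label{mass}
\|c*f\|_1\le\|c\|_1\|f\|_1,\quad\text{with equality if $c\ge0$ and $f\ge0$.}
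\end{equation}
The action is AT if, given nonnegative $f_1,\dots,f_l\in L^1(\mu)$ and
$\vep>0$, one can find a nonnegative $f\in L^1(\mu)$ and nonnegative weights
$c_1,\dots,c_l$ with $\|f_j-c_j*f\|_1<\vep$ for all $j$.

An AT automorphism is ergodic and has zero entropy \cite{CW}. Dooley and Quas
\cite{DQ} found the first counterexamples to the converse. Developing their
method, El Abdalaoui and Lema\'nczyk \cite[Proposition 3.4]{AL1} proved the
following criterion. {\em A system is not AT if it carries a $\pm1$-valued
function which changes sign under an element of the centralizer and whose
spectral measure is strongly Blum--Hanson.} The last condition bounds a
constant $C(\sigma)$ attached to the spectral measure $\sigma$ (see
Section~\ref{sbh}). In \cite{AL1} one has $G=\Z$ and the bound is
$C(\sigma)\le1+\vep_0$, with $\vep_0\approx0.107$. The sequel \cite{AL2}
states the criterion for countable Abelian groups and $C(\sigma)<2$. We prove
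this stronger form (Proposition~\ref{criterion}).

The proof in \cite{AL1} has two parts. The first, quoted from \cite{DQ}, says
that an AT system has arbitrarily large finite sets $\Lambda\subset G$
carrying a ``funny word'' whose Hamming $\vep$-ball has measure greater than
$(1-\vep)/|\Lambda|$. To prove this one discards the translates of $f$ that
are badly localized with respect to a partition, reads a word off the
remaining ones, restricts $f$ to a Hamming ball, and counts supports.
A further argument makes $\Lambda$ large. These steps are written out, in the
setting of AT$(n)$ systems, by Munteanu \cite[Theorem 2.1]{Mu}. The second part
bounds the measure of the ball from above by Chebyshev's inequality.

Our proof involves no words or Hamming balls, and it does not examine where
the translates of $f$ are located. It rests on the fact that the definition of
AT leaves the scale of $f$ free. If $f$ is scaled so that a proportion $\vep$
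of its mass lies above height $1$, then the coefficients larger than $1$ are
automatically negligible. So both $f$ and the coefficients can be taken bounded
by $1$ (Proposition~\ref{trunc}), and the criterion becomes one application of
the Cauchy--Schwarz inequality. The parallelogram law removes the need for
large sets $\Lambda$ (Lemma~\ref{doubling}). We keep two ideas of \cite{DQ} and
\cite{AL1}: to take the second moment of a signed sum of translates, and to
gain a factor $2$ from the symmetry.

In Section~\ref{appl} we deduce that the Rudin--Shapiro system is not AT, and
we remove the restrictions from the result of \cite{AL1} on nil-rotations.
The other examples of \cite{AL1} (distal extensions, smooth cocycles, Gaussian
systems) come from the criterion through spectral computations which we do not
repeat.

\section{A necessary analytic condition for the AT property}

The model for the next statement is a Rokhlin tower, with $h$ the indicator of
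the base and $b$ the list of values of $F$ on the levels. We write
$u^+=\max(u,0)$ and $u^-=\max(-u,0)$.

\begin{prop}\label{trunc}
Let $T$ be AT, let $F:X\to[-1,1]$ be measurable and let $0<\vep<1$. Then there
are a weight $b:G\to[-1,1]$ and a measurable $h:X\to[0,1]$ such that
\[
\|F-b*h\|_1\le4\vep\qquad\text{and}\qquad\|b\|_1\|h\|_1\le1+\vep .
\]
\end{prop}

\begin{proof}
Use AT to approximate $F^+$ and $F^-$ within $\vep^2/2$ by $c_1*f$ and
$c_2*f$, and put $c=c_1-c_2$. As $|c|\le c_1+c_2$ and $F^++F^-\le1$, we have
\begin{equation}\label{approx}
\|F-c*f\|_1\le\vep^2,\qquad\|(|c|*f-1)^+\|_1\le\vep^2 .
\end{equation}
In particular $\|c\|_1\|f\|_1\le1+\vep$, by \eqref{mass}.

We may assume $f\ne0$, since otherwise $b=0$, $h=0$ will do. By continuity
there is $t>0$ with $\|(f-t)^+\|_1=\vep\|f\|_1$. Replacing $(c,f)$ by
$(tc,f/t)$, which does not affect \eqref{approx}, we may assume that $t=1$. Put
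\[
h=\min(f,1),\qquad b=c\,\one_{\{|c|\le1\}}.
\]
Then $\|b\|_1\|h\|_1\le1+\vep$ and $\|f-h\|_1=\vep\|f\|_1$. Moreover
\begin{equation}\label{key}
|c-b|*(f-h)\le(|c|*f-1)^+ .
\end{equation}
Indeed, the left side is at most $|c|*f-|c|*h$. If it is nonzero at $x$, then
$|c(g)|>1$ and $h(T_gx)=1$ for some $g$, so that $(|c|*h)(x)\ge1$.

Integrating \eqref{key}, with the equality case of \eqref{mass}, gives
$\|c-b\|_1\cdot\vep\|f\|_1\le\vep^2$. Hence
\begin{align*}
\|F-b*h\|_1&\le\|F-c*f\|_1+\|c-b\|_1\|f\|_1+\|b\|_1\|f-h\|_1\\
&\le\vep^2+\vep+\vep(1+\vep)\le4\vep.\qedhere
\end{align*}
\end{proof}

\section{The non-AT criterion}

\subsection{Strongly Blum--Hanson measures}\label{sbh}

For a probability measure $\sigma$ on the dual group $\widehat G$ and a weight
$c$, let
\[
Q(c)=\int_{\widehat G}\Big|\sum_gc(g)\chi(g)\Big|^2d\sigma(\chi).
\]
Let $M_k$ be the supremum of $Q(c)$ over the weights $c:G\to\{-1,0,1\}$ with
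$\|c\|_1=k$, and set
\[
C(\sigma)=\limsup_{k\to\infty}M_k/k .
\]
Following \cite{AL2}, we call $\sigma$ {\em strongly Blum--Hanson} (SBH) if
$C(\sigma)<2$. This includes the SBH measures of \cite{AL1}. By Parseval's
identity, Haar measure has $C(\sigma)=1$.

\begin{lemm}\label{doubling}
If $C(\sigma)<\infty$, then $Q(b)\le C(\sigma)\|b\|_1$ for every weight
$b:G\to[-1,1]$.
\end{lemm}

\begin{proof}
We borrow the doubling step from the construction of the Rudin--Shapiro
polynomials. As $G$ is infinite, a weight $c$ has a translate $c'$ whose
support is disjoint from that of $c$, and
\[
Q(c+c')+Q(c-c')=2Q(c)+2Q(c')=4Q(c).
\]
Thus $M_{2k}\ge2M_k$, and iteration gives $M_k\le C(\sigma)k$ for every $k$.
This is the assertion for weights with values in $\{-1,0,1\}$. In general
$b=\int_0^1b_t\,dt$ with $b_t=\operatorname{sgn}(b)\one_{\{|b|>t\}}$, and by
convexity
\[
Q(b)\le\int_0^1Q(b_t)\,dt\le C(\sigma)\int_0^1\|b_t\|_1\,dt
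=C(\sigma)\|b\|_1.\qedhere
\]
\end{proof}

\subsection{The criterion}

The spectral measure $\sigma_F$ of a real function $F\in L^2(\mu)$ is defined
by $\int\chi(g)\,d\sigma_F(\chi)=\int F\circ T_g\cdot F\,d\mu$ for $g\in G$.

\begin{prop}[El Abdalaoui--Lema\'nczyk \cite{AL1,AL2}]\label{criterion}
Let $\{P_0,P_1\}$ be a measurable partition of $X$ and let
$F=\one_{P_0}-\one_{P_1}$. Suppose that
\begin{enumerate}
\item[i)] $SP_0=P_1$ for some automorphism $S$ of $(X,\mathcal B,\mu)$
commuting with every $T_g$;
\item[ii)] $\sigma_F$ is SBH.
\end{enumerate}
Then $T$ is not AT.
\end{prop}

\begin{proof}
Suppose that $T$ is AT. For $0<\vep<1$ take $b$ and $h$ from
Proposition~\ref{trunc}, and put $\Theta=\sum_gb(g)\,F\circ T_{-g}$. By i) we
have $\Theta\circ S=-\Theta$. Together with Lemma~\ref{doubling} for
$\sigma=\sigma_F$, this gives
\[
\|\Theta^+\|_2^2=\tfrac12\|\Theta\|_2^2=\tfrac12Q(b)
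\le\tfrac12C(\sigma_F)\|b\|_1 .
\]
Since $F^2=1$, $h\ge0$ and $\|h\|_2^2\le\|h\|_1$, we obtain
\[
1-4\vep\le\int F\cdot(b*h)\,d\mu=\int\Theta h\,d\mu
\le\|\Theta^+\|_2\|h\|_2\le\sqrt{\tfrac12C(\sigma_F)(1+\vep)} .
\]
Letting $\vep\to0$ yields $C(\sigma_F)\ge2$, contrary to ii).
\end{proof}

The proof of the criterion is now complete. The ergodicity assumed in
\cite{AL1,AL2} was not used.

\begin{rem}
It is asked in \cite[Section 3.1]{AL1} whether an SBH measure $\sigma$ on the
circle can be singular. It cannot. For $|w|=1$, apply Lemma~\ref{doubling} to
the real and imaginary parts of $(\bar w^n)_{0\le n<N}$. The triangle
inequality gives
\[
\frac1N\int\Big|\sum_{n=0}^{N-1}(\bar wz)^n\Big|^2d\sigma(z)\le4C(\sigma).
\]
The left side is the $N$th Fej\'er mean of $\sigma$ at $w$. These means
converge weak$^*$ to $\sigma$, so $\sigma$ is absolutely continuous with
density at most $4C(\sigma)$.
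\end{rem}

\section{Applications}\label{appl}

From now on $G=\Z$. In both examples we check that
$\int F\circ T^n\cdot F\,d\mu=0$ for $n\ge1$. Then $\sigma_F$ is Lebesgue
measure, and ii) holds.

\subsection{The Rudin--Shapiro substitution}

Consider the primitive substitution
\[
0\mapsto01,\qquad1\mapsto02,\qquad2\mapsto31,\qquad3\mapsto32
\]
and its fixed point $u=u_0u_1\ldots=0102\ldots$. Let $T$ be the shift on the
set $X$ of two-sided sequences all of whose finite subwords occur in $u$. As
for every primitive substitution, there is a unique invariant probability
measure $\mu$, and the measure of a cylinder is the frequency of the
corresponding word in $u$ \cite[Chapter 5]{Qu}. The interest of the example is
that its maximal spectral multiplicity is finite, equal to $2$
\cite{Le,MN,Qu}.

\begin{Cor}[\cite{AL1}]
The Rudin--Shapiro system is not AT.
\end{Cor}

\begin{proof}
The exchange of letters $i\mapsto3-i$ commutes with the substitution. It
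therefore defines a homeomorphism $S$ of $X$ commuting with $T$, and $S$
preserves $\mu$ by uniqueness. It exchanges $P_0=\{x:x_0\in\{0,1\}\}$ with its
complement $P_1$, so i) holds.

The computation of the correlations is classical (see \cite[Section
10.2]{BG}). Let $r_n=1$ if $u_n\in\{0,1\}$, and $r_n=-1$ otherwise. We have
$u_n\in\{0,3\}$ exactly when $n$ is even. It follows that $r_{2n}=r_n$ and
$r_{2n+1}=(-1)^nr_n$, and that the limits
\[
\rho_\pm(k)=\lim_{N\to\infty}\frac1N\sum_{n<N}(\pm1)^nr_nr_{n+k}\qquad(k\ge0)
\]
exist, being linear combinations of word frequencies. Here
$\rho_+(k)=\int F\circ T^k\cdot F\,d\mu$. Separating even and odd $n$ gives
\begin{align*}
2\rho_\pm(2k)&=\big(1\pm(-1)^k\big)\rho_+(k),\\
2\rho_\pm(2k+1)&=(-1)^k\rho_-(k)\pm\rho_-(k+1).
\end{align*}
As $\rho_-(0)=0$, the second line with $k=0$ gives $\rho_-(1)=0$ and then
$\rho_+(1)=0$. By induction $\rho_\pm(k)=0$ for all $k\ge1$, and
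Proposition~\ref{criterion} applies.
\end{proof}

\subsection{Nil-rotations}

Let $H$ be $\R^3$ with the Heisenberg product
\[
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy'),
\]
and let $T$ be the left translation by $(\alpha,\beta,\gamma)$ on $X=H/\Z^3$.
The invariant measure is Lebesgue measure on the fundamental domain $[0,1)^3$.
For ergodic $T$, it is shown in \cite[Proposition 4.8]{AL1} that some power of
$T$ is not AT, and that $T$ itself is not AT when $\beta<1$ is close to $1$.
The same computation covers all cases after a change of coordinates.

\begin{prop}
No ergodic nil-rotation of $H/\Z^3$ is AT.
\end{prop}

\begin{proof}
Ergodicity forces $\alpha\ne0$. For $k\in\Z$, the map
$(x,y,z)\mapsto(x,\,y+2kx,\,z+kx^2)$ is a volume-preserving automorphism of $H$
which maps $\Z^3$ onto itself. Conjugating by it replaces $\beta$ with
$\beta+2k\alpha$, so we may assume that $\beta\ge1$.

Let $s$ be the $1$-periodic function equal to $1$ on $[0,\frac12)$ and to $-1$
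on $[\frac12,1)$. The function $F(x,y,z)=s(z-x\lfloor y\rfloor)$ is invariant
under right multiplication by $\Z^3$, so it is defined on $X$. It changes sign
under translation by the central element $(0,0,\frac12)$, so i) holds. For
$n\ge1$ write $(\alpha,\beta,\gamma)^n=(n\alpha,n\beta,\gamma_n)$. On
$[0,1)^3$ we have $F=s(z)$ and
\[
F\circ T^n=s\big(z+\gamma_n+n\alpha y-(x+n\alpha)\lfloor y+n\beta\rfloor\big).
\]
Since $\lfloor y+n\beta\rfloor$ is a nonzero integer and $s$ has mean zero,
the integral of $F\circ T^n\cdot F$ in the variable $x$ vanishes.
Proposition~\ref{criterion} applies.
\end{proof}

\end{document}
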